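\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\bar\delta}
\newcommand{\one}{\mathbf 1}

\title{On the optimal rate of martingale approximation in $\LL^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact order of the error made when the partial sums $S_n$ of a stationary sequence are replaced by a martingale with stationary differences, given the size of the projections $\E_0(S_n)$. For an adapted sequence with values in a Hilbert space, $1<p<\infty$ and $r=\max(2,p)$, the error in $\LL^p$ is at most a constant times $n^{1/r}\sum_{k\ge n}k^{-1-1/r}\|\E_0(S_k)\|_p$. For every $p\ne2$ this improves the bound of Cuny and Merlev\`ede, under the same hypothesis. The new bound is attained for every prescribed growth of the projections, and the hypothesis cannot be weakened. We also find the optimal bound for the maximal error, and we show that for $p>2$ the error is $o(n^{1/p})$ almost surely. The upper bounds extend to nonadapted sequences and to Banach spaces of finite martingale cotype. At $p=1$ we obtain the optimal weak type bound, which contains an additional logarithmic factor.
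\end{abstract}

\section{Introduction}

The method introduced by Gordin \cite{Go} transfers limit theorems from martingales to the partial sums of a stationary sequence. For the central limit theorem an error of order $o(\sqrt n)$ is enough, and conditions for this were given by Heyde \cite{He}, Maxwell and Woodroofe \cite{MW}, Peligrad and Utev \cite{PU} and Gordin and Peligrad \cite{GP}, among others. Strong approximations and moderate deviations require more, namely a rate for the error in $\LL^p$; see Wu \cite{Wu}, Dedecker, Doukhan and Merlev\`ede \cite{DDM} and Cuny and Merlev\`ede \cite{CM}. We determine the best such rate in terms of the projections of the partial sums. The setting is the following.

\begin{notation}
Let $\theta$ be an invertible, bi-measurable, measure preserving transformation of a probability space $(\Omega,\mathcal A,\P)$. Let $\F_0\subseteq\theta^{-1}(\F_0)$ be a sub-$\sigma$-algebra of $\mathcal A$, and put $\F_k=\theta^{-k}(\F_0)$, $\E_k=\E(\cdot\,|\F_k)$ and $\A_k=\E_k-\E_{k-1}$. Let $X_0$ take values in a real separable Banach space $(\B,|\cdot|)$, and put $X_k=X_0\circ\theta^k$ and $S_n=X_1+\dots+X_n$. The sequence is \emph{adapted} if $X_0$ is $\F_0$-measurable. A \emph{stationary martingale} is a sequence $M_n=\sum_{k=1}^nD\circ\theta^k$, where $D$ is integrable and $\F_0$-measurable and $\E_{-1}(D)=0$. We write $\|Z\|_p=(\E|Z|^p)^{1/p}$. Unless stated otherwise, $a\ll b$ means $a\le Cb$ with $C$ depending only on $p$ and $\B$, and $a\asymp b$ means $a\ll b\ll a$.
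\end{notation}

Suppose for now that the sequence is adapted and that $\B$ is a Hilbert space. Let $1<p<\infty$ and $r=\max(2,p)$, and assume that
\begin{equation}\label{MWp}
\sum_{k\ge1}\frac{\|\E_0(S_k)\|_p}{k^{1+1/r}}<\infty .
\end{equation}
For $p=2$ this is the Maxwell--Woodroofe condition. Cuny and Merlev\`ede \cite[Theorem 2.3]{CM} constructed under \eqref{MWp} a stationary martingale in $\LL^p$ such that
\begin{equation}\label{old}
\|S_n-M_n\|_p\ll n^{1/\min(2,p)}\sum_{k\ge[n^{\kappa}]}\frac{\|\E_0(S_k)\|_p}{k^{1+1/r}},\qquad \kappa=\max(p/2,2/p).
\end{equation}
The real case with $p=2$ is due to Merlev\`ede, Peligrad and Peligrad \cite{MPP}. We know of no better bound in terms of $\|\E_0(S_k)\|_p$ alone. Other bounds involve the variables $\A_0(X_k)$ \cite{Wu,DDM,DMP} or, for functions of i.i.d.\ variables, the physical dependence measure \cite{LW}.

Our first result is that, under the same hypothesis and for the same martingale,
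\begin{equation}\label{new}
\|S_n-M_n\|_p\ll n^{1/r}\sum_{k\ge n}\frac{\|\E_0(S_k)\|_p}{k^{1+1/r}} .
\end{equation}
Up to constants, the right-hand side of \eqref{new} is nondecreasing in $n$, and the right-hand side of \eqref{old} is its value at time $[n^\kappa]$. If $\|\E_0(S_k)\|_p=O(k^\alpha)$ with $0<\alpha<1/r$, then \eqref{old} gives $O(n^{\kappa\alpha})$ and \eqref{new} gives $O(n^\alpha)$. Since $\|\E_0(S_n)\|_p\le\|S_n-M_n\|_p$, the error is $O(n^\alpha)$ if and only if the projections are. We prove that \eqref{new} is also optimal for every other growth of the projections, and that \eqref{MWp} cannot be weakened. For $p=2$, the optimality of \eqref{MWp} goes back to Peligrad and Utev \cite{PU}.

We then turn to the maximal error. For $p>2$, the estimate $\|\max_{k\le n}|S_k-M_k|\|_p=o(n^{1/p})$ is obtained in \cite[Remark 2.4]{CM} when \eqref{MWp} holds with $2/p^2$ in place of $1/p$. The general almost sure rates of \cite{Wu,DDM} carry logarithmic factors. We show that \eqref{MWp} alone gives $o(n^{1/p})$, both for the maximum in $\LL^p$ and almost surely.

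Our starting point is the family of averaged martingales of Wu and Woodroofe \cite{WW}, one for each time scale $N$. In $\LL^2$ two of them can be compared by orthogonality, as in \cite{GP,MPP}. In $\LL^p$, the proof of \eqref{old} bounds a martingale from above by its increments, and this is where the loss occurs. We use instead the \emph{lower} Burkholder inequality, applied to blocks. It shows that a stationary martingale which is small at time $N$ is smaller by a factor $(n/N)^{1/r}$ at each time $n\le N$. The argument needs neither adaptedness nor a Hilbert norm.

Section \ref{smain} contains the main results, including the lower bounds and the endpoint $p=1$. Section \ref{sappl} gives two applications. The proofs of the main results are in Section \ref{sproof}, and three auxiliary lemmas are proved in the Appendix.

\section{Main results}\label{smain}

We say that $\B$ has \emph{martingale cotype} $q\in[2,\infty[$ if $\sum_i\E|d_i|^q\le C\,\E|\sum_id_i|^q$ for some $C$ and all finite martingale difference sequences in $\LL^q(\B)$. By a theorem of Pisier (\cite{Pi}, \cite[Chapter 10]{Pi2}), one then has, for every $1<p<\infty$,
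\begin{equation}\label{pisier}
\Big\|\Big(\sum_i|d_i|^q\Big)^{1/q}\Big\|_p\ll\Big\|\sum_id_i\Big\|_p .
\end{equation}
For a Hilbert space $q=2$, and \eqref{pisier} is Burkholder's inequality \cite{Bu}. For $L^s(\mu)$, $1<s<\infty$, one may take $q=\max(2,s)$.

\begin{notation}
The exponent $q$ is fixed together with $\B$, and $r=\max(p,q)$. For $X_0\in\LL^p(\B)$, let
\[
\delta_n=\|\E_0(S_n)\|_p+\|S_n-\E_n(S_n)\|_p,\qquad \bd_n=\max_{k\le n}\delta_k .
\]
The second term of $\delta_n$, familiar from the nonadapted theory \cite{Vo}, vanishes for adapted sequences. For a nonnegative sequence $\omega$, let
\[
\Delta_n(\omega)=n^{1/r}\sum_{k\ge n}\frac{\omega_k}{k^{1+1/r}},\qquad
\Delta_n^*(\omega)=n^{1/p}\sum_{k<n}\frac{\omega_k}{k^{1+1/p}}+\Delta_n(\omega).
\]
Finally, let
\[
D^{(N)}=\frac1N\sum_{n=1}^N\sum_{k=1-n}^{n}\A_0(X_k),\qquad M_n^{(N)}=\sum_{k=1}^nD^{(N)}\circ\theta^k .
\]
When $D^{(N)}$ has a limit $D$, we put $M_n=\sum_{k=1}^nD\circ\theta^k$, $R_n=S_n-M_n$ and $R_n^*=\max_{k\le n}|R_k|$.
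\end{notation}

\subsection{Martingale approximation in $\LL^p(\B)$}

\begin{theo}\label{main}
Let $1<p<\infty$, let $\B$ have martingale cotype $q$, and let $X_0\in\LL^p(\B)$. Assume that
\begin{equation}\label{cond}
\sum_{k\ge1}\frac{\delta_k}{k^{1+1/r}}<\infty .
\end{equation}
Then $D^{(N)}$ converges in $\LL^p(\B)$, and for every $n\ge1$,
\begin{equation}\label{rate}
\|S_n-M_n\|_p\ll\Delta_n(\delta).
\end{equation}
Moreover, $(M_n)$ is the only stationary martingale with $\|S_n-M_n\|_p=o(\sqrt n)$.
\end{theo}

\begin{remark}
In the adapted Hilbert case this is the martingale of \cite{CM}. There it is defined by the difference $\sum_{n\ge0}v_n$, where $v_n=\sum_{k\ge n}\A_0(X_k)/(k+1)$, and the series is shown to converge in $\LL^p$. Now $\sum_{k=0}^n\A_0(X_k)=\sum_{k=0}^nv_k-(n+1)v_{n+1}$, and the last term tends to $0$ in Ces\`aro mean by Kronecker's lemma. Hence $D^{(N)}\to\sum_nv_n$.
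\end{remark}

\begin{theo}\label{maxi}
Under the assumptions of Theorem \ref{main},
\begin{equation}\label{maxrate}
\|R_n^*\|_p\ll\Delta_n^*(\delta)\qquad\text{and}\qquad\|R_n^*\|_p=o(n^{1/p}).
\end{equation}
If in addition $p\ne q$, then for every $\lambda>0$,
\begin{equation}\label{complete}
\sum_{J\ge0}\P\big(R^*_{2^J}>\lambda2^{J/p}\big)\ll\lambda^{-p}\,\Delta_1(\delta)^p,
\end{equation}
and consequently $S_n-M_n=o(n^{1/p})$ almost surely.
\end{theo}

The almost sure statement is of interest mainly for $p>q$. For $p<2$, in the adapted Hilbert case, it amounts to the Marcinkiewicz--Zygmund strong law, for which see \cite[Section 3.1]{CM} and the preprint version of \cite{Cu}. For $p=2$, Cuny \cite{Cu} proved in that case that the error is $o(\sqrt{n\log\log n})$ almost surely.

\subsection{Optimality}

A \emph{modulus} is a positive nondecreasing sequence $\omega$ such that $\omega_n/n$ is nonincreasing and tends to $0$. This covers all relevant growth rates. Indeed, in the adapted case $\bd$ is subadditive, so if $0<\bd_n=o(n)$ it lies within a factor $2$ of the modulus $\sup_k\min(1,n/k)\bd_k$. Let $\mathcal C_p(\omega)$ be the class of real-valued, adapted, ergodic stationary sequences in $\LL^p$, each given with its filtration, such that $\|\E_0(S_n)\|_p\le\omega_n$ for all $n$.

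\begin{theo}\label{opt}
Let $1<p<\infty$ and $r=\max(2,p)$, and let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] If $\Delta_1(\omega)<\infty$, there is a sequence in $\mathcal C_p(\omega)$ such that $\|R_n\|_p\gg\Delta_n(\omega)$ for all $n$.
\item[(ii)] If $\Delta_1(\omega)<\infty$, then for each $n$ there is a sequence in $\mathcal C_p(\omega)$ such that $\|R_n^*\|_p\gg\Delta_n^*(\omega)$.
\item[(iii)] If $\Delta_1(\omega)=\infty$, there is a sequence in $\mathcal C_p(\omega)$ for which no stationary martingale in $\LL^p$ satisfies $\|S_n-M_n\|_p=o(\sqrt n)$.
\end{enumerate}
\end{theo}

Thus, when $\Delta_1(\omega)<\infty$, we have uniformly in $n$ and $\omega$
\[
\sup_{\mathcal C_p(\omega)}\|R_n\|_p\asymp\Delta_n(\omega),\qquad
\sup_{\mathcal C_p(\omega)}\|R_n^*\|_p\asymp\Delta_n^*(\omega).
\]

\begin{remark}
Inequality \eqref{complete} fails for $p=q=2$. In that case the example in (i) is Gaussian. If $\omega_k$ is of order $\sqrt k\,(\log k)^{-1}(\log\log k)^{-5/4}$, then $\Delta_n(\omega)$ is of order $\sqrt n\,(\log\log n)^{-1/4}$. For large $J$ this gives $\P(|R_{2^J}|>2^{J/2})\ge\exp(-C\sqrt{\log J})$, which is not summable.
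\end{remark}

When $r=p$, the assumption on the space is also necessary.

\begin{prop}\label{geom}
Let $p\ge2$. Suppose that there is a constant $C$ such that every adapted $\B$-valued stationary sequence in $\LL^p$ with $\sum_k\delta_kk^{-1-1/p}<\infty$ admits a stationary martingale satisfying
\[
\|S_n-M_n\|_p\le Cn^{1/p}\sum_{k\ge n}\delta_kk^{-1-1/p}\qquad(n\ge1).
\]
Then $\B$ has martingale cotype $p$.
\end{prop}

\subsection{The endpoint $p=1$}

Let $\B=\mathbb R$, $p=1$ and $r=2$, and write $\|Z\|_{1,\infty}=\sup_{\lambda>0}\lambda\P(|Z|>\lambda)$. For a positive nondecreasing sequence $\omega$, put
\begin{equation}\label{Lambda}
\Lambda_n(\omega)=\sum_{j\ge0}a_j\sqrt{\log(e+T/a_j)},\qquad\text{where } a_j=2^{-j/2}\omega_{2^jn},\quad T=\sum_{j\ge0}a_j,
\end{equation}
and put $\Lambda_n(0)=0$. Note that $T\asymp\Delta_n(\omega)$, and that $\Lambda_n$ increases with $\omega$.

\begin{theo}\label{end}
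(i) Let $X_0\in\LL^1$ and assume that $\Lambda_1(\bd)<\infty$. Then $D^{(N)}$ converges in probability. Its limit satisfies $\E_{-1}(D^+)=\E_{-1}(D^-)<\infty$ almost surely, so that $(M_n)$ is a stationary martingale whenever $D$ is integrable. For every $n\ge1$,
\[
\|S_n-M_n\|_{1,\infty}\ll\Lambda_n(\bd).
\]
(ii) If $\omega$ is a modulus with $\Lambda_1(\omega)<\infty$, then for each $n$ there is a sequence in $\mathcal C_1(\omega)$, with $D\in\LL^2$, such that $\|R_n\|_{1,\infty}\gg\Lambda_n(\omega)$.
\end{theo}

\begin{remark}
The assumption in (i) holds if $\sum_{k\ge3}\delta_k\sqrt{\log\log k}\,k^{-3/2}<\infty$. To see this, use Lemma \ref{sub} and separate the terms with $a_j\le j^{-2}$. If $\Lambda_1(\omega)=\infty$, then (ii), applied to the moduli $\min(\omega_k,\omega_N)$ with $N\to\infty$, shows that $\|R_1\|_{1,\infty}$ is unbounded on $\mathcal C_1(\omega)$. This happens when $\omega_k$ is of order $\sqrt k\,(\log k)^{-1}(\log\log k)^{-3/2}$, although $\Delta_1(\omega)<\infty$. So \eqref{rate} is false for $p=1$, even in weak form.
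\end{remark}

\section{Applications}\label{sappl}

\subsection{A characterization of polynomial rates}

\begin{cor}
Let $1<p<\infty$, let $\B$ have martingale cotype $q$, let $X_0\in\LL^p(\B)$, and let $0\le\alpha<1/r$. There is a stationary martingale with $\|S_n-M_n\|_p=O(n^\alpha)$ if and only if $\delta_n=O(n^\alpha)$.
\end{cor}

\begin{proof}
Sufficiency follows from \eqref{rate}. Conversely, any stationary martingale satisfies $\E_0(M_n)=0$ and $\E_n(M_n)=M_n$, so that $\delta_n\le3\|S_n-M_n\|_p$.
\end{proof}

For $\B=\mathbb R$, Theorem \ref{opt}(iii) shows that the equivalence fails at $\alpha=1/p$ when $p>2$.

\subsection{Moderate deviations}

Let $2<p\le4$, and let the sequence be real-valued, adapted and in $\LL^p$. Put $\nu=p+1$ if $p\le3$ and $\nu=3p-3$ otherwise. For $x\ge1$, let $y_x\ge0$ solve $x=(1+y)^\nu e^{y^2/2}$. The moderate deviations principle (MDP) of \cite{WZ,CM} states that for every $a>0$ there is a constant $C$ such that
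\[
\bigg|\frac{\P(\pm S_n\ge\sigma\sqrt n\,y_x)}{1-\Phi(y_x)}-1\bigg|\le C\Big(\frac{x}{n^{p/2-1}}\Big)^{1/(1+p)}\qquad(1\le x\le an^{p/2-1}),
\]
where $\Phi$ is the standard normal distribution function and $\sigma^2=\lim\E(S_n^2)/n$. It is shown in \cite[Section 3.2]{CM}, on the basis of \cite{WZ}, that the MDP holds if $\sigma>0$ and some stationary martingale in $\LL^p$ satisfies
\begin{equation}\label{red}
\|S_n-M_n\|_p=o(n^{1/p})\quad\text{and}\quad\sum_{n\ge1}n^{-1-2/p}\|\E_{-2n}(M_n^2)-\E(M_n^2)\|_{p/2}<\infty .
\end{equation}
Let $s_n=\|\E_{-n}(S_n^2)-\E(S_n^2)\|_{p/2}$ and $t_n=\sum_{k\ge n}k^{-3/2}\|\E_{-n}(S_k)\|_2$.

\begin{cor}
Assume that
\[
\sum_{n\ge1}\frac{\sqrt{\log n}\,\|\E_0(S_n)\|_p}{n^{1+1/p}}<\infty,\qquad\sum_{n\ge1}\frac{t_n}{n^{2/p}}<\infty,\qquad\sum_{n\ge1}\frac{s_n}{n^{1+2/p}}<\infty .
\]
Then $\E(S_n^2)/n$ converges to some $\sigma^2$, and the MDP holds if $\sigma>0$.
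\end{cor}

The last two conditions are those of \cite{CM}. The first replaces $\sum_nn^{-1-2/p^2}\|\E_0(S_n)\|_p<\infty$.

\begin{proof}
Constants may depend on the sequence here. Write $\Delta_n=\Delta_n(\delta)$. Theorem \ref{main} gives the first part of \eqref{red} and the convergence of $\E(S_n^2)/n$ to $\E(D^2)$. For the second part we shorten the argument of \cite[Appendix B]{CM}.

Fix $n$, let $R'$ be the remainder associated with $X_0'=\E_0(X_n)$, and put $W=\E_0(R_n')-R_n'$. Then $W=\sum_{k=1}^n\sum_{l>2n}\A_k(X_l)$, the inner series being summed in Ces\`aro mean. Hence
\[
R_n=\E_0(S_{2n})-\E_n(S_{2n}-S_n)-W .
\]
The projections of the partial sums of $X'$ are distributed as $\E_{-n}(S_k)$. Theorem \ref{main}, in $\LL^p$ and in $\LL^2$, therefore gives $\|W\|_p\ll\Delta_n$ and $\|W\|_2\ll\sqrt n\,t_n$.

Consider the seminorm $V(Z)=\|\E_{-2n}(Z)-\E(Z)\|_{p/2}$. First,
\[
V(S_n\E_0(S_{2n}))=V(\E_0(S_n)\E_0(S_{2n}))\le2\delta_n\delta_{2n}\ll\Delta_n^2
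\]
by Lemma \ref{sub}. Next, since $2S_n(S_{2n}-S_n)=S_{2n}^2-S_n^2-S_n^2\circ\theta^n$, we have $V(S_n\E_n(S_{2n}-S_n))\le s_n+s_{2n}$. Finally, by the conditional Cauchy--Schwarz inequality,
\[
|\E_{-2n}(S_nW)|\le|\E_{-2n}(S_n^2)-\E(S_n^2)|+\E_{-2n}(W^2)+\|S_n\|_2\,\E_{-2n}(W^2)^{1/2}.
\]
As $p/2\le2$, this gives $V(S_nW)\ll s_n+\Delta_n^2+nt_n$. From $M_n^2=S_n^2-2S_nR_n+R_n^2$ we obtain $V(M_n^2)\ll s_n+s_{2n}+\Delta_n^2+nt_n$. It remains to note that, by Minkowski's inequality,
\[
\Big(\sum_nn^{-1-2/p}\Delta_n^2\Big)^{1/2}\le\sum_k\sqrt{1+\log k}\;\delta_kk^{-1-1/p}<\infty.\qedhere
\]
\end{proof}

\section{Proof of the martingale approximation results}\label{sproof}

The first lemma is a two-sided version of the decomposition of Wu and Woodroofe \cite{WW}.

\begin{lem}\label{scale}
Let $p\ge1$ and $X_0\in\LL^p(\B)$. For every $N\ge1$ there are $g_N$ and $h_N$, with $\|g_N\|_p\le\bd_N$ and $\|h_N\|_p\le\bd_N/N$, such that for all $n\ge1$,
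\begin{equation}\label{dec}
S_n-M_n^{(N)}=g_N-g_N\circ\theta^n+\sum_{i=0}^{n-1}h_N\circ\theta^i .
\end{equation}
In particular, for $n\le N\le N'\le2N$,
\begin{equation}\label{two}
\|S_n-M_n^{(N)}\|_p\le3\bd_N,\qquad\|M_N^{(N')}-M_N^{(N)}\|_p\le6\bd_{2N}.
\end{equation}
\end{lem}

\begin{proof}
Let $c_n=\E_0(X_1+\dots+X_n)-(I-\E_0)(X_{1-n}+\dots+X_0)$, so that $\|c_n\|_p\le\delta_n$. Writing $\E_1=\E_0+\A_1$ in $c_n\circ\theta$, we find
\[
c_n\circ\theta-c_n=\sum_{k=2-n}^{n+1}\A_1(X_k)-X_1+\E_0(X_{n+1})+(I-\E_0)(X_{1-n}).
\]
Averaging over $1\le n\le N$ gives $X_1=D^{(N)}\circ\theta+g_N-g_N\circ\theta+h_N$, where
\[
g_N=\frac1N\sum_{n=1}^Nc_n,\qquad h_N=\frac1N\Big(\E_0(S_N\circ\theta)+(I-\E_0)(S_N\circ\theta^{-N})\Big).
\]
These variables have the stated norms, and \eqref{dec} follows by summation. The first bound in \eqref{two} is immediate, and it implies the second.
\end{proof}

The next lemma is the source of the improvement. Its second part rests on a truncation of the kind used for jump inequalities of martingales; compare \cite{PX}.

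\begin{lem}\label{block}
Let $\B$ have martingale cotype $q$, let $1<p<\infty$, let $(m_k)$ be a stationary martingale in $\LL^p(\B)$, and let $1\le n\le N$. Then
\begin{equation}\label{blockp}
\Big\|\max_{k\le n}|m_k|\Big\|_p\ll(n/N)^{1/r}\|m_N\|_p .
\end{equation}
If $p\ge q$ and $n$ divides $N$, then for every $t>0$,
\begin{equation}\label{blockt}
\P\Big(\max_{k\le n}|m_k|>t\Big)\ll\frac nN\,t^{-q}\,\E\big(|m_N|^q\one_{\{|m_N|>t/4\}}\big).
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{pisier} implies $(\sum_i\|d_i\|_p^r)^{1/r}\ll\|\sum_id_i\|_p$. This follows from Minkowski's inequality if $p\le q$, and from $\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^q}$ if $p\ge q$. Apply it to $d_i=m_{in}-m_{(i-1)n}$, $1\le i\le L=[N/n]$. All these variables have the law of $m_n$, so
\[
L^{1/r}\|m_n\|_p\ll\|m_{Ln}\|_p\le\|m_N\|_p .
\]
Doob's inequality gives \eqref{blockp}.

For \eqref{blockt}, let $m_k'=\E_k(m_N\one_{\{|m_N|>t/4\}})$ for $0\le k\le N$. Then $|m_k-m_k'|\le t/4$. If $m$ moves by more than $t$ from its initial value during one of the $L$ blocks, then $m'$ moves by more than $t/2$. By stationarity, Doob's inequality and the cotype inequality,
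\[
L\,\P\Big(\max_{k\le n}|m_k|>t\Big)\le(2/t)^q\sum_{i=1}^L\E|m'_{in}-m'_{(i-1)n}|^q\ll t^{-q}\,\E|m_N'-m_0'|^q .
\]
Since $\E|m_N'-m_0'|^q\le2^q\,\E|m_N'|^q$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{two} and \eqref{blockp}, for $n\le N\le N'\le2N$,
\begin{equation}\label{key}
\|M_n^{(N')}-M_n^{(N)}\|_p\ll(n/N)^{1/r}\bd_{2N}.
\end{equation}
By Lemma \ref{sub} and \eqref{cond}, $\sum_j2^{-j/r}\bd_{2^j}<\infty$. Taking $n=1$ in \eqref{key}, we see that $D^{(2^j)}$ converges in $\LL^p(\B)$, and then that the whole sequence $D^{(N)}$ does. The limit is a martingale difference. Now telescope along $N=2^jn$. By \eqref{two}, \eqref{key} and Lemma \ref{sub},
\[
\|S_n-M_n\|_p\le\|S_n-M_n^{(n)}\|_p+\sum_{j\ge1}\|M_n^{(2^jn)}-M_n^{(2^{j-1}n)}\|_p\ll\sum_{j\ge0}2^{-j/r}\bd_{2^jn}\ll\Delta_n(\delta).
\]
This is $o(n^{1/r})$, hence $o(\sqrt n)$.

For uniqueness, let $m$ be a stationary martingale with $\|m_N\|_p=o(\sqrt N)$. For $x^*\in\B^*$, apply \eqref{blockp} to the real martingale $x^*(m)$, with exponent $\min(2,p)$, $n=1$ and $N\to\infty$. This gives $x^*(m_1)=0$ almost surely. As $\B$ is separable, $m=0$. This last argument is valid in any separable Banach space.\qed

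\subsection{Proof of Theorem \ref{maxi}}

Dyadic decompositions of the maximum are used in \cite{PU,PUW,CM}. Here we decompose the coboundary in \eqref{dec}. Let $u_0=g_1$ and, for $j\ge1$, let
\[
u_j=g_{2^j}-g_{2^{j-1}},\qquad m^j_k=M_k^{(2^j)}-M_k^{(2^{j-1})}.
\]
By \eqref{dec}, for $j\ge1$,
\begin{equation}\label{mj}
m_k^j=u_j\circ\theta^k-u_j+\sum_{i=0}^{k-1}(h_{2^{j-1}}-h_{2^j})\circ\theta^i .
\end{equation}
Hence $\|m^j_{2^j}\|_p\le7\bd_{2^j}$. Put $U_j=\max_{0\le k\le2^j}|u_j\circ\theta^k|$. Solving \eqref{mj} for $u_j\circ\theta^k$ and applying Doob's inequality to $m^j$, we get
\[
\|U_j\|_p\ll\bd_{2^j},
\]
and this is also clear for $j=0$.

For $k\le2^J$ we have
\[
R_k=\sum_{j=0}^J(u_j-u_j\circ\theta^k)+\sum_{i=0}^{k-1}h_{2^J}\circ\theta^i-\sum_{j>J}m_k^j .
\]
Therefore $R^*_{2^J}\le V_J+\sum_{j\ge0}Z_{j,J}$, where $V_J=\sum_{0\le i<2^J}|h_{2^J}|\circ\theta^i$ and
\[
Z_{j,J}=2\max_{0\le l<2^{J-j}}U_j\circ\theta^{l2^j}\quad(j\le J),\qquad Z_{j,J}=\max_{k\le2^J}|m_k^j|\quad(j>J).
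\]
We have $\|V_J\|_p\le\bd_{2^J}$. Bounding the first maximum by an $\ell^p$ norm and the second by \eqref{blockp}, we obtain
\begin{equation}\label{Z}
\|Z_{j,J}\|_p\ll2^{(J-j)/p}\bd_{2^j}\quad(j\le J),\qquad\|Z_{j,J}\|_p\ll2^{(J-j)/r}\bd_{2^j}\quad(j>J).
\end{equation}
Choose $J$ with $n\le2^J<2n$. Summing \eqref{Z} and using Lemma \ref{sub} gives
\[
\|R_n^*\|_p\ll n^{1/p}\sum_{k\le6n}\delta_kk^{-1-1/p}+\Delta_n(\delta)\ll\Delta_n^*(\delta).
\]

Since $r\ge p$, \eqref{Z} also gives $2^{-J/p}\|Z_{j,J}\|_p\ll2^{-j/r}\bd_{2^j}$ for all $j$ and $J$. For fixed $j$ the left-hand side tends to $0$ as $J\to\infty$, because the maximum of $L$ identically distributed variables in $\LL^p$ has norm $o(L^{1/p})$. Dominated convergence completes the proof of \eqref{maxrate}.

Now let $p\ne q$. We work in the weak $\LL^p$ space of $\Omega\times\mathbb N$, with the product of $\P$ and the counting measure $\#$. We claim that for each $j$ and each $\lambda>0$,
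\begin{equation}\label{weak}
\sum_{J\ge0}\P(Z_{j,J}>\lambda2^{J/p})\ll\lambda^{-p}\big(2^{-j/r}\bd_{2^j}\big)^p .
\end{equation}
The terms with $J\ge j$ contribute at most
\[
\sum_{J\ge j}2^{J-j}\P(2U_j>\lambda2^{J/p})\le2^{1-j}(2/\lambda)^p\,\E(U_j^p)\ll\lambda^{-p}2^{-j}\bd_{2^j}^p .
\]
If $p<q$, then $r=q$. By Markov's inequality and \eqref{Z}, the terms with $J<j$ contribute at most a constant times
\[
\lambda^{-p}2^{-jp/q}\bd_{2^j}^p\sum_{J\ge0}2^{-J(1-p/q)},
\]
and the series converges. If $p>q$, put $\xi=|m^j_{2^j}|$. By \eqref{blockt}, the terms with $J<j$ contribute at most a constant times
\[
2^{-j}\lambda^{-q}\,\E\Big(\xi^q\sum_{J\ge0}2^{J(1-q/p)}\one_{\{2^{J/p}<4\xi/\lambda\}}\Big)\ll2^{-j}\lambda^{-p}\,\E(\xi^p)\ll\lambda^{-p}2^{-j}\bd_{2^j}^p .
\]
This proves \eqref{weak}.

The function $2^{-J/p}V_J$ has norm at most $\sum_J2^{-J/p}\bd_{2^J}$ in $\LL^p(\P\otimes\#)$. Since $p>1$, the weak $\LL^p$ quasi-norm is equivalent to the norm $\sup_E(\P\otimes\#)(E)^{1/p-1}\int_E|F|$, which is countably subadditive. Summing \eqref{weak} over $j$ in this norm gives \eqref{complete}. The Borel--Cantelli lemma, applied for every rational $\lambda>0$, gives the last assertion.\qed

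\subsection{Proof of Theorem \ref{opt}}\label{sopt}

Take $n_i$ and $w_i$ from Lemma \ref{disc}. Let $b_i=w_in_i^{-1/r}$, let $i(n)$ be the last index with $n_i\le n$, and put
\[
A_n=w_{i(n)}+n^{1/r}\sum_{n_i>n}b_i .
\]
We have $\sum_{k\ge n}\min(1,k/N)k^{-1-1/r}\ll\max(n,N)^{-1/r}$. Likewise, $\sum_{k<n}\min(1,k/N)k^{-1-1/p}$ is $\ll N^{-1/p}$ for $N\le n$, and $\ll n^{1-1/p}/N$ for $N>n$. So Lemma \ref{disc}, together with $\omega_n\ll\Delta_n(\omega)$, gives
\begin{equation}\label{An}
\Delta_n(\omega)\ll A_n,\qquad\Delta_n^*(\omega)\ll\Delta_n(\omega)+n^{1/p}\sum_{n_i\le n}w_in_i^{-1/p}.
\end{equation}
Conversely, $b_i\ll\sum_{n_i\le k<2n_i}\omega_kk^{-1-1/r}$. Thus $\sum_ib_i<\infty$ if and only if $\Delta_1(\omega)<\infty$.

\medskip\noindent\emph{Building blocks.}
In all the examples, $\theta$ is the shift of an i.i.d.\ sequence of innovations, and the filtration is the one they generate. We use standard Gaussian innovations, for which we set $\rho=2$. We also use \emph{$L$-sparse} innovations, equal to $\pm L^{1/p}$ with probability $1/(2L)$ each and to $0$ otherwise, for which we set $\rho=p$. For real numbers $t_l$,
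\begin{equation}\label{inn}
\Big(\sum_{l=1}^N|t_l|^\rho\Big)^{1/\rho}\ll\Big\|\sum_{l=1}^Nt_l\eps_l\Big\|_p\ll N^{1/\rho}\max_l|t_l|,
\end{equation}
where in the sparse case the lower bound requires $p\ge2$ and the upper bound requires $N\le L$. The Gaussian case is clear. In the sparse case, conditioning on the $|\eps_l|$ gives $\E|\sum t_l\eps_l|^p\ge\E(\sum t_l^2\eps_l^2)^{p/2}\ge\sum|t_l|^p$. The upper bound holds because a binomial variable with mean $N/L\le1$ has $p$th moment $\ll N/L$.

Let
\[
Y_k^N=\frac1N\sum_{l=1}^N\eps_{k-l},\qquad G_k^N=\sum_{l\ge0}(1-l/N)_+\,\eps_{k-l}.
\]
Then $Y_k^N=\eps_k+G^N_{k-1}-G_k^N$. Hence $\E_0(Y_1^N+\dots+Y_n^N)=G_0^N-\E_0(G_n^N)$ is a combination of $N$ innovations, with coefficients in $[0,\min(1,n/N)]$. By \eqref{inn}, with $N\le L$ in the sparse case,
\begin{equation}\label{Y}
\|Y_0^N\|_p\ll N^{1/\rho-1},\qquad\|\E_0(Y_1^N+\dots+Y_n^N)\|_p\ll N^{1/\rho}\min(1,n/N).
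\end{equation}

Partition the indices $i$ into consecutive finite intervals $I_1,I_2,\dots$, to be chosen below, and let $B_s=\sum_{i\in I_s}b_i$. Take independent innovation sequences $\eps^s$. They are Gaussian if $p\le2$, and $L_s$-sparse with $L_s=\max_{i\in I_s}n_i$ if $p>2$. In both cases $\rho=r$. Put
\[
X_0=c\sum_s\sum_{i\in I_s}b_i\,Y_0^{n_i}(\eps^s).
\]
By \eqref{Y}, the series converges in $\LL^p$, since $\sum_iw_i/n_i<\infty$. Moreover,
\[
\|\E_0(S_n)\|_p\ll c\sum_iw_i\min(1,n/n_i)\le4c\,\omega_n .
\]
We fix $c>0$, depending only on $p$, so that the sequence belongs to $\mathcal C_p(\omega)$.

\medskip\noindent\emph{Proof of (i).}
Choose the intervals so that $B_s\ge\sum_{s'>s}B_{s'}$, which is possible as $\sum b_i<\infty$. The series $\sum_k\A_0(X_k)$ converges absolutely in $\LL^p$, and $D=c\sum_sB_s\eps_0^s$. The conditional expectation of $R_n$ given $\eps_1^s,\dots,\eps_n^s$ is
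\[
-c\sum_{l=0}^{n-1}\gamma_l\,\eps^s_{n-l},\qquad\gamma_l=\sum_{i\in I_s}b_i(1-l/n_i)_+ .
\]
By \eqref{inn}, $\|R_n\|_p\gg(\sum_{l<n}\gamma_l^r)^{1/r}$ for every $s$. Note that $1-l/n_i\ge1/2$ for $l<\min(n,n_i)/2$. Taking first the $s$ with $i(n)\in I_s$, and then an arbitrary $s$, we get
\[
\|R_n\|_p\gg w_{i(n)},\qquad\|R_n\|_p\gg n^{1/r}\sum_{i\in I_s,\ n_i>n}b_i .
\]
If $i(n)+1\in I_s$, then $\sum_{n_i>n}b_i\le\sum_{i\in I_s,\,n_i>n}b_i+2B_{s+1}$. Therefore $\|R_n\|_p\gg A_n\gg\Delta_n(\omega)$.

\medskip\noindent\emph{Proof of (ii).}
By (i) and \eqref{An}, it suffices to find a sequence with $\|R_n^*\|_p\gg n^{1/p}H$, where $H=\sum_{n_i\le n}w_in_i^{-1/p}$. Take $n$-sparse innovations and
\[
X_0=c\sum_{n_i\le n}w_in_i^{-1/p}\,Y_0^{n_i}.
\]
As above, this sequence belongs to $\mathcal C_p(\omega)$ for a suitable $c$ depending only on $p$, and $D=cH\eps_0$. We have $R_k=(R_{k-1}+X_k)-cH\eps_k$, and the term in parentheses is $\F_{k-1}$-measurable. Let $\tau$ be the first $k\ge1$ with $\eps_k\ne0$. Then $\P(\tau\le n)\ge1-e^{-1}$. By the symmetry of $\eps_k$, given $\tau=k$ we have $|R_k|\ge cHn^{1/p}$ with probability at least $1/2$. This proves (ii).

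\medskip\noindent\emph{Proof of (iii).}
Now $\sum b_i=\infty$, and we choose the intervals so that $B_s\ge s$. Suppose that a stationary martingale with difference $D\in\LL^p$ approximates $S_n$ within $o(\sqrt n)$ in $\LL^p$. Let $\mathcal G_s=\sigma(\eps^s_k,k\in\mathbb Z)$. By independence, $\E(\cdot\,|\mathcal G_s)$ commutes with $\theta$ and with every $\E_k$. So $\E(D|\mathcal G_s)$ generates a stationary martingale that approximates $\E(S_n|\mathcal G_s)$ within $o(\sqrt n)$. But $\E(S_n|\mathcal G_s)-cB_s\sum_{k=1}^n\eps_k^s$ is bounded in $\LL^p$, because $I_s$ is finite. By uniqueness, $\E(D|\mathcal G_s)=cB_s\eps_0^s$. Hence $\|D\|_p\gg s$ for every $s$, which is impossible.\qed

\subsection{Proof of Proposition \ref{geom}}

Let $d_1,\dots,d_N$ be martingale differences in $\LL^p(\B)$, and put $m_i=d_1+\dots+d_i$. Let $\Omega$ consist of the pairs $(x,i)$, where $x=(x_s)_{s\in\mathbb Z}$ is a sequence of independent copies of $(d_1,\dots,d_N)$, and $i$ is independent of $x$ and uniform on $\{1,\dots,N\}$. Let $\theta(x,i)=(x,i+1)$ for $i<N$, and $\theta(x,N)=((x_{s+1})_s,1)$. Let $\F_0$ be generated by $i$, the $x_s$ with $s<0$, and the first $i$ coordinates of $x_0$. Define
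\[
X_0=m_N(x_{-1})/N,\qquad D=d_i(x_0),\qquad g=m_i(x_0)+(1-i/N)\,m_N(x_{-1}).
\]
Then $\E_{-1}(D)=0$ and $X_1=D\circ\theta+g-g\circ\theta$. It follows that $\delta_n\le\min(n/N,4)\|m_N\|_p$. By uniqueness, the martingale given by the hypothesis has difference $D$. The assumed inequality with $n=1$ yields
\[
\Big(\frac1N\sum_{i=1}^N\E|d_i|^p\Big)^{1/p}=\|D\|_p\le\|X_0\|_p+C\sum_{k\ge1}\delta_kk^{-1-1/p}\ll(1+C)N^{-1/p}\|m_N\|_p .
\]
This is the martingale cotype inequality.\qed

\subsection{Proof of Theorem \ref{end}}

\noindent\emph{Proof of (i).}
By Lemma \ref{sub}, $\bd_{2n}\le3\bd_n$. So we may assume $\delta_1>0$, and $\Lambda_n(\bd)$ is finite for every $n$. Fix $n$, and define $a_j$ and $T$ by \eqref{Lambda} with $\omega=\bd$. For $j\ge1$, let $m^j=M^{(2^jn)}-M^{(2^{j-1}n)}$. By \eqref{two}, $\|m^j_{2^{j-1}n}\|_1\le6\bd_{2^jn}$. Cut $m^j$ into $L=2^{j-1}$ blocks of length $n$ and apply Lemma \ref{lone}. By stationarity, if $Z_j$ denotes either $|m_n^j|$ or $\E_0|m_n^j|$, then
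\[
\E\min\big((Z_j-\mu)_+,2^K\mu\big)\ll a_j\sqrt K\qquad(\mu>0,\ K\ge1).
\]
Given $\lambda>0$, take $K_j=\lceil\log_2(e+T/a_j)\rceil$ and $\mu_j=2^{-K_j}\lambda$, so that $\sum_j\mu_j\le\lambda$. If $\sum_jZ_j>2\lambda$, then $\sum_j\min((Z_j-\mu_j)_+,\lambda)\ge\lambda$. Hence
\begin{equation}\label{sumZ}
\lambda\,\P\Big(\sum_{j\ge1}Z_j>2\lambda\Big)\ll\sum_{j\ge1}a_j\sqrt{K_j}\ll\Lambda_n(\bd).
\end{equation}

For $n=1$ this shows that $D^{(2^j)}$ converges almost surely to some $D$, and that $\E_{-1}|D-D^{(2^j)}|\to0$ almost surely. The assertion on $\E_{-1}(D^\pm)$ follows. For $2^j\le N\le2^{j+1}$, \eqref{two} and Lemma \ref{lone} with $K=1$ give
\[
\|D^{(N)}-D^{(2^j)}\|_{1,\infty}\ll2^{-j/2}\bd_{2^{j+1}}\to0 .
\]
So $D^{(N)}\to D$ in probability. For every $n$ we thus have $R_n=S_n-M_n^{(n)}-\sum_{j\ge1}m_n^j$, and we conclude by \eqref{two} and \eqref{sumZ}.

\medskip\noindent\emph{Proof of (ii).}
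We keep the notation of Section \ref{sopt}, with $r=2$. Fix $n$. Put $A=A_n$ and $\Psi(x)=x\sqrt{\log(e+A/x)}$, and for $n_i>n$ put $x_i=\sqrt n\,b_i\le A$. By Lemma \ref{disc},
\[
2^{-j/2}\omega_{2^jn}\le8\cdot2^{-j/2}w_{i(n)}+4\sum_{n_i>n}\tau_{ij}x_i,\qquad\tau_{ij}=\min\Big(\frac{2^jn}{n_i},\frac{n_i}{2^jn}\Big)^{1/2}.
\]
The function $\Psi$ is increasing and subadditive, and $\Psi(\tau x)\ll\sqrt\tau\,\Psi(x)$ for $\tau\le1$. Since $T\asymp\Delta_n(\omega)\ll A$ and $\sum_j\sqrt{\tau_{ij}}\ll1$, we get
\begin{equation}\label{LA}
\Lambda_n(\omega)\ll A+\sum_{n_i>n}\Psi(x_i).
\end{equation}
The Gaussian sequence built in Section \ref{sopt} for $p=2$ belongs to $\mathcal C_1(\omega)$ and satisfies $\|R_n\|_{1,\infty}\gg\|R_n\|_2\gg A$. It remains to account for the sum in \eqref{LA}.

Let $K_i=\frac12\log(e+A/x_i)$. Then $\Psi(x_i)=x_i\sqrt{2K_i}$ and $x_i\ll Ae^{-2K_i}$. In particular, the indices with $K_i>n_i$ contribute $\ll A\sum_ie^{-n_i}\ll A$ to \eqref{LA}. Let $F$ be any finite set of indices with $n_i>n$ and $K_i\le n_i$. We use Riesz products in i.i.d.\ Rademacher variables $\eps_k$. For $i\in F$, put
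\[
\beta_i=\sqrt{K_i/n_i}\le1,\qquad c_i=w_i\beta_i,\qquad\Pi^i_u=\prod_{l=1}^u(1+\beta_i\eps_{-l}),\qquad W^i=\frac{\Pi^i_{n_i}-1}{\beta_in_i},
\]
and let $X_0=\frac18\sum_{i\in F}c_iW^i$. The products are nonnegative with mean one, so $\|W^i\|_1\le2/(\beta_in_i)$. Also $\E_0(W^i\circ\theta^k)=0$ for $k>n_i$. Hence
\[
\|\E_0(S_k)\|_1\le\tfrac14\sum_iw_i\min(1,k/n_i)\le\omega_k,
\]
and the sequence belongs to $\mathcal C_1(\omega)$. It depends on finitely many innovations, so $D$ is bounded.

The linear part of $W^i$ is $Y_0^{n_i}$. The rest, $\widehat W=\sum_{i\in F}c_i(W^i-Y_0^{n_i})$, is a centered Walsh polynomial with nonnegative coefficients. Its martingale difference is
\[
\widehat D=\sum_{k\ge1}\A_0(\widehat W\circ\theta^k)=\eps_0\sum_{i\in F}c_i(\Gamma_i-1),\qquad\Gamma_i=\frac1{n_i}\sum_{u=0}^{n_i-1}\Pi_u^i .
\]
The covariances of $(\widehat W\circ\theta^k)_{k\in\mathbb Z}$ are nonnegative and add up to $\|\widehat D\|_2^2$. Therefore $\|\sum_{k=1}^n\widehat W\circ\theta^k\|_2\le\sqrt n\,\|\widehat D\|_2$.

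Since $n_{i+1}\ge4n_i$, we have $\beta_i\beta_l\min(n_i,n_l)\le2^{-|i-l|}(K_i+K_l)/2$. Using $e^{\tau y}-1\le\tau e^y$ for $0\le\tau\le1$ and $y\ge0$, we obtain
\[
\E\big((\Gamma_i-1)(\Gamma_l-1)\big)\le(1+\beta_i\beta_l)^{\min(n_i,n_l)}-1\le2^{-|i-l|}e^{(K_i+K_l)/2}.
\]
As $\sqrt n\,c_i=x_i\sqrt{K_i}$ and $x_iK_ie^{K_i}\ll A$, it follows that
\[
n\|\widehat D\|_2^2\le3\sum_{i\in F}x_i^2K_ie^{K_i}\ll A\sum_{i\in F}x_i\le A^2 .
\]
Furthermore,
\[
\sum_{i\in F}c_i\|Y_1^{n_i}+\dots+Y_n^{n_i}\|_2\le\sum_{i\in F}x_i\sqrt{K_i}\,\sqrt{n/n_i}\ll A .
\]
Since $8D=\eps_0\sum_{i\in F}c_i+\widehat D$, these estimates show that
\[
8R_n=-\Big(\sum_{i\in F}x_i\sqrt{K_i}\Big)\frac{\eps_1+\dots+\eps_n}{\sqrt n}+\mathcal E,\qquad\|\mathcal E\|_2\ll A .
\]
By the Paley--Zygmund inequality, $\P(|\eps_1+\dots+\eps_n|\ge\sqrt n/2)\ge3/16$. By Chebyshev's inequality, $\P(|\mathcal E|>4\|\mathcal E\|_2)\le1/16$. Therefore
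\[
\sum_{i\in F}\Psi(x_i)\ll\|R_n\|_{1,\infty}+A .
\]
Choose $F$ to carry half of the sum of $\Psi(x_i)$ over the indices with $n_i>n$ and $K_i\le n_i$. By \eqref{LA}, either this sequence or the Gaussian one satisfies $\|R_n\|_{1,\infty}\gg\Lambda_n(\omega)$.\qed

\appendix
\section{Auxiliary results}

For adapted sequences, versions of the first lemma appear in \cite{MPP,CM}.

\begin{lem}\label{sub}
Let $p\ge1$ and $X_0\in\LL^p(\B)$. For every $N\ge1$,
\[
\bd_{2N}\le3\bd_N,\qquad\bd_N\le\frac3N\sum_{m=N}^{3N}\delta_m .
\]
Consequently, $\sum_{j\ge0}2^{-j/r}\bd_{2^jn}\asymp\Delta_n(\delta)$.
\end{lem}

\begin{proof}
We claim that $\delta_{k+m}\le2\delta_k+\delta_m$ and $\delta_k\le\delta_{k+m}+2\delta_m$. For the first term of $\delta$, use $S_{k+m}=S_k+S_m\circ\theta^k$ and $\|\E_0(S_m\circ\theta^k)\|_p\le\|\E_0(S_m)\|_p$. For the second, use the identities
\begin{align*}
(I-\E_{k+m})S_{k+m}&=(I-\E_{k+m})(I-\E_k)S_k+((I-\E_m)S_m)\circ\theta^k,\\
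(I-\E_k)S_k&=((I-\E_{k+m})S_{k+m})\circ\theta^{-m}-(I-\E_k)\big(((I-\E_m)S_m)\circ\theta^{-m}\big).
\end{align*}
The first claim gives $\bd_{2N}\le3\bd_N$. Averaging the second over $N\le m<2N$, for $k\le N$, gives the bound on $\bd_N$. Each integer lies in at most two of the intervals $[2^jn,3\cdot2^jn]$, so $\sum_j2^{-j/r}\bd_{2^jn}\ll\Delta_n(\delta)$. The reverse inequality holds because $\delta_k\le\bd_{2^{j+1}n}$ for $k\le2^{j+1}n$.
\end{proof}

The next lemma is the usual discretization of quasi-concave functions in interpolation theory; see \cite{BK}.

\begin{lem}\label{disc}
Let $\omega$ be a modulus. There is a finite or infinite sequence $1=n_0<n_1<\cdots$ such that, with $w_i=\omega_{n_i}$,
\[
w_{i+1}\ge2w_i,\qquad\frac{w_{i+1}}{n_{i+1}}\le\frac{w_i}{2n_i},\qquad n_{i+1}\ge4n_i,
\]
and $\frac14\omega_n\le\sum_iw_i\min(1,n/n_i)\le4\omega_n$ for every $n\ge1$.
\end{lem}

\begin{proof}
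Let $n_{i+1}$ be the least integer satisfying the first two inequalities, which imply the third. Since $\omega_n/n\to0$, the construction stops at $i$ only if $\omega_n<2w_i$ for all $n$.

Let $i$ be the last index with $n_i\le n$. Summing geometric series gives $\sum_{l\le i}w_l\le2\omega_n$ and $n\sum_{l>i}w_l/n_l\le2\omega_n$, which is the upper bound. The lower bound is clear if the construction stops at $i$. Otherwise, $m=n_{i+1}-1\ge n$ violates one of the two defining inequalities. If $\omega_m<2w_i$, then $\omega_n<2w_i$. If $\omega_m/m>w_i/(2n_i)$, then
\[
\frac{w_{i+1}}{n_{i+1}}\ge\frac{\omega_m}{2m}>\frac{w_i}{4n_i}\ge\frac{\omega_n}{4n}.\qedhere
\]
\end{proof}

The last lemma replaces the lower Burkholder inequality when $p=1$.

\begin{lem}\label{lone}
Let $(m_i)_{0\le i\le L}$ be a real martingale for a filtration $(\mathcal G_i)$, with $m_0=0$ and differences $d_i$. Let $Z_i$ be either $|d_i|$ or $\E(|d_i|\,|\,\mathcal G_{i-1})$. For every $\mu>0$ and every integer $K\ge1$,
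\[
\frac1L\sum_{i=1}^L\E\min\big((Z_i-\mu)_+,2^K\mu\big)\ll\sqrt{K/L}\;\|m_L\|_1 .
\]
\end{lem}

\begin{proof}
Since $\E(Z_i)\le2\|m_L\|_1$, we may assume that $\eta=\sqrt{K/L}\le1$. For $t>0$, let $\phi(x)=\sqrt{t^2+x^2}$. This function is convex, and $\phi''\gg1/t$ on $[-2t,2t]$. Hence, for $|x|\le t$ and $y\in\mathbb R$,
\[
\phi(x+y)-\phi(x)-\phi'(x)y\gg\psi_t(y):=\min(y^2/t,|y|),
\]
and the left-hand side is nonnegative for all $x$. Take $x=m_{i-1}$ and $y=d_i$, integrate and sum over $i$. As $\phi(m_L)-\phi(0)\le|m_L|$, we obtain
\begin{equation}\label{breg}
\sum_{i=1}^L\E\big(\psi_t(d_i)\one_{\{|m_{i-1}|\le t\}}\big)\ll\|m_L\|_1 .
\end{equation}

Let $t_l=2^l\mu/\eta$ for $0\le l\le K$, and let $E_i=\{|m_{i-1}|\le t_K\}\in\mathcal G_{i-1}$. For every $t>0$ we have $|y|\le\eta t+\eta^{-1}\psi_t(y)$. On $E_i$, use this with the least $t_l\ge|m_{i-1}|$, which satisfies $\eta t_l\le\mu+2\eta|m_{i-1}|$. This gives
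\[
(|d_i|-\mu)_+\one_{E_i}\le2\eta|m_{i-1}|+\eta^{-1}\sum_{l=0}^K\psi_{t_l}(d_i)\one_{\{|m_{i-1}|\le t_l\}} .
\]
By \eqref{breg}, and by Jensen's inequality for the second choice of $Z_i$,
\[
\frac1L\sum_{i=1}^L\E\big((Z_i-\mu)_+\one_{E_i}\big)\ll\Big(\eta+\frac K{\eta L}\Big)\|m_L\|_1=2\eta\|m_L\|_1 .
\]
Finally, Markov's inequality gives $2^K\mu\,\P(E_i^c)\le\eta\|m_L\|_1$.
\end{proof}

\end{document}
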